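\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}

\title[The paramodular density theorem]{The paramodular density theorem by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assing proved a strong form of Sarnak's density hypothesis for the discrete spectrum of paramodular groups of square-free level. We give a simpler proof. The Kuznetsov formula and the Kloosterman sums of $\Sp_4$ are replaced by the Cauchy--Schwarz inequality and a count of lattice points in a box, while the inputs from representation theory stay the same. Together with Weil's bound for classical Kloosterman sums, the method also improves the exponent for the generic spectrum.
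\end{abstract}

\maketitle

\section{Introduction}

A density theorem says that few members of a family of automorphic forms are far from tempered. On $\GL_n$ such a statement is a substitute for the Ramanujan conjecture. On $\Sp_4$ it must also make room for the Saito--Kurokawa lifts, which really are non-tempered. Assing \cite{As} obtained a density theorem for paramodular groups that includes these lifts and is stronger than the bound proposed by Sarnak. The purpose of this note is to show that the analytic part of his theorem has a short elementary proof.

\subsection{The main result}

Let $\Gamma_{\rm pa}(q)$ be the paramodular group \eqref{eq:para}, and let $\V(q)\asymp q^2$ be the volume of $X_q=\Gamma_{\rm pa}(q)\backslash\mathbb{H}_2$. Choose an orthonormal basis of $L^2_{\rm disc}(X_q)$ consisting of joint eigenfunctions $\varpi$ of the invariant differential operators. Their spectral parameters $\mu_\varpi=(\mu_1,\mu_2)\in\C^2$ are normalized so that the tempered ones lie in $(i\R)^2$ and the constant function has parameter $(\frac32,\frac12)$. Put
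\[
 \sigma(\mu)=\max(|\Re\mu_1|,|\Re\mu_2|),\qquad
 N_q(\sigma;M)=\#\{\varpi:\ \|\mu_\varpi\|\le M,\ \sigma(\mu_\varpi)\ge\sigma\}.
\]
Sarnak's hypothesis asks for $N_q(\sigma;M)\ll_{M,\epsilon}\V(q)^{1-\frac23\sigma+\epsilon}$ when $0\le\sigma\le\frac32$. We prove the following.

\begin{theorem}[{Assing \cite[Theorem 1.1]{As}}]\label{th:main}
If $q$ is square-free and $\sigma\geq 0$, then
\[
 N_q(\sigma;M)\ll_{M,\epsilon}\V(q)^{1-\sigma+\epsilon}+1 .
\]
\end{theorem}

A finer version, \cite[Theorem 5.9]{As}, treats each Arthur type separately and lowers the exponent for the generic spectrum to $1-\frac98\sigma$ when $q$ is prime. Theorem~\ref{th:detail} below contains this version, and gives the exponent $1-\frac43\sigma$ for every square-free $q$.

\subsection{The methods}

The proof in \cite{As} follows Blomer \cite{Bl} and Man \cite{Ma1}. Non-tempered generic forms correlate strongly with a certain Poincar\'e series, so the task is to bound the norm of that series. In \cite{As} this is done with the Kuznetsov formula. One decomposes the group into Bruhat cells, determines the admissible moduli, estimates orbital integrals, and examines the ramified Kloosterman sums of three Weyl elements. The refinement for prime $q$ also requires evaluations of these sums and the bounds of \cite{Ma2} for their unramified counterparts. Those bounds rest on $p$-adic stationary phase and estimates for exponential sums in several variables.

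We use none of these steps. Instead we form the Poincar\'e series in two stages, summing first over the stabilizer of a vector and then over its orbit. The terms of the first sum are orthogonal, since they involve distinct characters of $\R^2/\Z^2$. The non-zero terms of the second sum correspond to lattice points in a box, and in the range needed for Theorem~\ref{th:main} there are $O(1)$ of them. Cauchy--Schwarz then gives the required bound (Lemmas~\ref{lm:cs} and~\ref{lm:box}). No exponential sum has to be estimated. For the refinement we keep the number of lattice points as a weight and meet only classical Kloosterman sums (Lemma~\ref{lm:weil}).

\subsection{Further discussion}

We add some comments on sources and on the scope of the simplification.

\begin{itemize}
\item Several deep results quoted in \cite{As} are quoted here too. The main ones are Arthur's classification \cite{Ar} with Schmidt's description of the packets \cite{Sc1,Sc2}, the formula of Chen and Ichino \cite{CI}, and Li's bound for $L$-values \cite{Li}. We also use the same archimedean lemma from \cite{Ma1}. None of these is a density estimate. The plan of combining them is Assing's, and Sections~\ref{sec:aut} and~\ref{sec:dens} follow it, except that we dispose of the Yoshida lifts simply by counting them.

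\item Bounding Fourier coefficients by counting how often a horoball covers the quotient is classical in rank one; see \cite[Lemma 2.10 and Theorem 3.2]{Iw}. Lemma~\ref{lm:cs} is a dual form of that idea for the Klingen parabolic. The inner sum has the shape of the Piatetski-Shapiro--Shalika expansion on $\GL_3$.

\item Related recent work includes density bounds for $\mathrm{GSp}_4$ in the spectral aspect \cite{CLM}, bounds on $\GL_n$ obtained from Rankin--Selberg $L$-functions \cite{LP}, and a deduction of the density hypothesis from a counting property for cocompact lattices \cite{Lu}. We know of no earlier proof of Theorem~\ref{th:main} other than that of \cite{As}.
\end{itemize}

\section{Notation and preliminaries}

We write $e(x)=e^{2\pi ix}$. Vectors are rows, and $\|\cdot\|$ denotes their Euclidean norm. Implied constants may depend on $M$ and $\epsilon$.

\subsection{Matrices and subgroups}

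Let $G=\Sp_4(\R)$, defined by the form $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$. Let $K_\infty=G\cap \mathrm{O}(4)$, so that $\mathbb{H}_2=G/K_\infty$, and let
\begin{equation}\label{eq:para}
 \Gamma=\Gamma_{\rm pa}(q)=G\cap
 \begin{bmatrix}\Z&\Z&q^{-1}\Z&\Z\\ q\Z&\Z&\Z&\Z\\ q\Z&q\Z&\Z&q\Z\\ q\Z&\Z&\Z&\Z\end{bmatrix}.
\end{equation}
For $\xi\in\R^2$, $\kappa\in\R$, $t>0$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R)$ put
\[
 n(\xi,\kappa)=\begin{pmatrix}1&\xi_1&\kappa&\xi_2\\0&1&\xi_2&0\\0&0&1&0\\0&0&-\xi_1&1\end{pmatrix},\qquad
 m(t,\gamma)=\begin{pmatrix}t^{1/2}&0&0&0\\0&a&0&b\\0&0&t^{-1/2}&0\\0&c&0&d\end{pmatrix}.
\]
For $\tau=x+iy$ with $y>0$ let $b_\tau=y^{-1/2}\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. The Iwasawa decomposition
\[
 g=n(\xi,\kappa)\,m(t,b_\tau)\,k,\qquad k\in K_\infty,
\]
defines coordinates $(\xi,\kappa,t,\tau)$ on $\mathbb{H}_2$. The elements with $t=y=1$ and $k=1$ form the maximal unipotent subgroup $U$. Left multiplication by $m(1,\gamma)$ acts by
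\begin{equation}\label{eq:action}
 (\xi,\kappa,t,\tau)\longmapsto(\xi\gamma^{-1},\kappa,t,\gamma\tau),
\end{equation}
while left multiplication by $n(\xi',\kappa')$ adds $\xi'$ to $\xi$ and fixes $t$ and $\tau$. For $v\in\R^4$, matrix multiplication gives
\begin{equation}\label{eq:norm}
 \|vg\|^2=tv_1^2+\big\|\big((v_2,v_4)+v_1\xi\big)b_\tau\big\|^2+t^{-1}(v_3+v_1\kappa+v_2\xi_2-v_4\xi_1)^2,
\end{equation}
where $\|wb_\tau\|^2=yw_1^2+y^{-1}(w_1x+w_2)^2$. In particular $\|e_3g\|^2=1/t$ for $e_3=(0,0,1,0)$.

From \eqref{eq:para} we read off the stabilizer of $e_3$ in $\Gamma$ and a lattice containing its orbit:
\begin{gather}
 \Gamma_J=\{n(\xi,\kappa)m(1,\gamma):\ \xi\in\Z^2,\ \kappa\in q^{-1}\Z,\ \gamma\in\SL_2(\Z)\},\nonumber\\
 e_3\Gamma\subseteq q\Z\times q\Z\times\Z\times q\Z.\label{eq:orbit}
\end{gather}
Let $\Gamma_U=\Gamma\cap U$. The cosets in $\Gamma_U\backslash\Gamma_J$ are represented by matrices $m(1,\gamma)$, one for each coprime bottom row $(c,d)\in\Z^2$ of $\gamma$.

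\subsection{Measures and characters}

We give $K_\infty$ mass one and use the Haar measure
\[
 dg=du\,d^*(t,y)\,dk,\qquad du=d\xi\,d\kappa\,dx,\qquad d^*(t,y)=\frac{dt\,dy}{t^3y^2}.
\]
Functions on $X_q$ are viewed as functions on $\Gamma\backslash G$. This quotient has volume $\V(q)\asymp q^2$; see \cite[Lemma 3.3.3]{RS}. A fundamental domain for $\Gamma_U\backslash U$ is given by $\xi\in[0,1)^2$, $x\in[0,1)$ and $\kappa\in[0,1/q)$, and it has volume $1/q$. The generic character $\boldsymbol\psi(u)=e(\xi_1+x)$ of $U$ is trivial on $\Gamma_U$.

\section{Poincar\'e series}

In this section $q\ge1$ is arbitrary. We fix $C\ge1$ and let implied constants depend on it.

\subsection{Definitions and basic properties}

A \emph{test function at scale} $Z\ge1$ is a measurable function $h\colon\R_+^2\to[-1,1]$ supported in $[\frac1{CZ},\frac CZ]^2$. This square has $d^*$-measure $O(Z^3)$. Put $F(g)=e(\xi_1+x)h(t,y)$ and
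\[
 f(g)=\sum_{\gamma\in\Gamma_U\backslash\Gamma_J}F(\gamma g),\qquad
 P_h(g)=\sum_{\gamma\in\Gamma_U\backslash\Gamma}F(\gamma g)=\sum_{\gamma\in\Gamma_J\backslash\Gamma}f(\gamma g).
\]
The function $F$ is bounded and has compact support modulo $\Gamma_U$. Hence these sums are locally finite, and all unfoldings below are justified. By \eqref{eq:action},
\begin{equation}\label{eq:fF}
 f(g)\overline{F(g)}=h(t,y)\sum_{(c,d)=1}e\big((d-1)\xi_1-c\xi_2\big)\,e(\Re\gamma\tau-x)\,h(t,\Im\gamma\tau),
\end{equation}
where $\gamma\in\SL_2(\Z)$ has bottom row $(c,d)$. Finally, define the left $\Gamma$-invariant function
\[
 \nu(g)=\#\{v\in e_3\Gamma:\ \|vg\|^2\le CZ\}.
\]

\begin{lemma}\label{lm:cs}
Let $R\ge0$ be a locally bounded measurable function on $\Gamma_J\backslash G$ such that $\nu\ll R$ wherever $f\neq0$. Then
\[
 \|P_h\|_2^2\ll\int_{\Gamma_U\backslash G}Rf\overline F\,dg.
\]
\end{lemma}

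\begin{proof}
If $f(\gamma g)\ne0$, then the $t$-coordinate of $\gamma g$ is at least $1/(CZ)$, so $\|e_3\gamma g\|^2\le CZ$. Thus at most $\nu(g)$ cosets $\Gamma_J\gamma$ contribute to $P_h(g)$, and
\[
 |P_h(g)|^2\le\nu(g)\sum_{\gamma\in\Gamma_J\backslash\Gamma}|f(\gamma g)|^2.
\]
Integrating over $\Gamma\backslash G$ and unfolding twice gives
\[
 \|P_h\|_2^2\le\int_{\Gamma_J\backslash G}\nu|f|^2\,dg\ll\int_{\Gamma_J\backslash G}R|f|^2\,dg=\int_{\Gamma_U\backslash G}Rf\overline F\,dg.\qedhere
\]
\end{proof}

\subsection{Bounds for Poincar\'e series}

\begin{lemma}\label{lm:box}
If $1\le Z\le q$, then $\|P_h\|_2^2\ll Z^3q^{-1}$.
\end{lemma}

\begin{proof}
Suppose that $F(g)\ne0$, so that $t\asymp y\asymp1/Z$. By \eqref{eq:norm}, the condition $\|vg\|^2\le CZ$ confines $v_1,v_2,v_4,v_3$, chosen in this order, to intervals of lengths $O(Z)$, $O(Z)$, $O(1)$, $O(1)$. By \eqref{eq:orbit} we get $\nu(g)\ll(1+Z/q)^2\ll1$. Since $\nu$ is $\Gamma$-invariant, the same bound holds wherever $f\ne0$, and we may take $R=1$ in Lemma~\ref{lm:cs}. Integration over $\xi$ removes every term of \eqref{eq:fF} except $(c,d)=(0,1)$. What remains is $q^{-1}\int h^2\,d^*(t,y)\ll Z^3q^{-1}$.
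\end{proof}

This is all that Theorem~\ref{th:main} requires. The next lemma is used only for the sharper exponent in Theorem~\ref{th:detail}.

\begin{lemma}\label{lm:weil}
If $1\le Z\le q^{4/3}$, then $\|P_h\|_2^2\ll Z^3q^{-1+\epsilon}$.
\end{lemma}

\begin{proof}
Put $\delta=(CZ)^{1/2}/q$, and write $v_1=q\ell$ and $(v_2,v_4)=qw$ in \eqref{eq:norm}. Where $f\ne0$ we have $\frac1{CZ}\le t\le\frac CZ$. Hence $|\ell|\le CZ/q$, and there are $O(1)$ choices for $v_3$ once $\ell$ and $w$ are fixed. We may therefore take
\[
 R=\sum_{|\ell|\le CZ/q}R_\ell,\qquad R_\ell(\xi,\tau)=\#\{w\in\Z^2:\ \|(w+\ell\xi)b_\tau\|\le\delta\}
\]
in Lemma~\ref{lm:cs}. Each $R_\ell$ is $\Gamma_J$-invariant by \eqref{eq:action}, because $b_{\gamma\tau}\in\gamma b_\tau\mathrm{SO}(2)$. For $r\in\Z^2$ let
\[
 \widehat R_\ell(r;\tau)=\int_{[0,1)^2}R_\ell(\xi,\tau)\,e(r_2\xi_1-r_1\xi_2)\,d\xi.
\]
By \eqref{eq:fF} it suffices to show, for fixed $t,y\in[\frac1{CZ},\frac CZ]$, that
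\begin{equation}\label{eq:goal}
 \sum_{|\ell|\le CZ/q}\ \sum_{(c,d)=1}\int_0^1\widehat R_\ell\big((c,d-1);\tau\big)\,e(\Re\gamma\tau-x)\,h(t,\Im\gamma\tau)\,dx\ll q^\epsilon.
\end{equation}

For $\ell=0$ only $(c,d)=(0,1)$ occurs. The vectors counted by $R_0$ satisfy $|w_1|\le CZ/q$ and $|w_1x+w_2|\le C/q$. After integration over $x$, the value $w_1=0$ contributes $O(1)$ and every other value contributes $O(1/q)$. The total is $O(1+Z/q^2)$.

Now let $\ell\ne0$. Then $R_\ell$ is periodic modulo $\ell^{-1}\Z^2$, so $\widehat R_\ell(r;\tau)=0$ unless $r\in\ell\Z^2$. In that case we substitute $\eta=(w+\ell\xi)b_\tau$ and rotate, obtaining
\[
 \widehat R_\ell(r;\tau)=\beta\big(\|rb_\tau\|/|\ell|\big),\qquad
 \beta(s)=\int_{\|\eta\|\le\delta}e(s\eta_1)\,d\eta\ll\delta^2 .
\]
The terms with $c=0$ and $d=\pm1$ thus contribute $O(\delta^2Z/q)=O(Z^2/q^3)$ in total.

It remains to treat $c\ne0$, where we must have $\ell\mid c$ and $d\equiv1\bmod\ell$. With $z=c\tau+d$ and $d\bar d\equiv1\bmod c$ we have
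\[
 \Re\gamma\tau-x\equiv\frac{d+\bar d}{c}-\frac{\Re(z+z^{-1})}{c}\bmod1,\qquad
 \Im\gamma\tau=\frac y{|z|^2},\qquad
 \|(c,d-1)b_\tau\|=\frac{|z-1|}{\sqrt y}.
\]
As $x$ runs over $[0,1)$ and $d$ over a class modulo $c$, the point $z$ traverses the line $\Im z=cy$ once. So the pair $(\ell,c)$ contributes
\[
 \frac1{|c|}\Bigg(\sum_{\substack{d\in(\Z/c\Z)^\times\\ d\equiv1\bmod\ell}}e\Big(\frac{d+\bar d}c\Big)\Bigg)
 \int_{\Im z=cy}e\Big(-\frac{\Re(z+z^{-1})}c\Big)\,\beta\Big(\frac{|z-1|}{|\ell|\sqrt y}\Big)\,h\Big(t,\frac y{|z|^2}\Big)\,d\Re z.
\]
The integrand vanishes unless $|z|\le C$. Hence the integral is $O(\delta^2)$, and it is zero unless $|c|\le C^2Z$. The sum over $d$ is the average of $e(-j/\ell)S(1+jc/\ell,1;c)$ over $j\bmod\ell$, where $S$ is the classical Kloosterman sum. It is $O(|c|^{1/2+\epsilon})$ by Weil's bound. Summing over $\ell\mid c$ and over $c$ gives $O(\delta^2Z^{1/2+\epsilon})$.

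Altogether the left side of \eqref{eq:goal} is
\[
 \ll1+Zq^{-2}+Z^2q^{-3}+Z^{3/2+\epsilon}q^{-2}.
\]
For $Z\le q^{4/3}$ this proves \eqref{eq:goal}, after renaming $\epsilon$.
\end{proof}

\section{Automorphic preliminaries}\label{sec:aut}

This section states the results we import and draws one consequence from them.

\subsection{Automorphic forms and representations}

Let $K(q)=\prod_pK(p^{v_p(q)})\subseteq\mathrm{GSp}_4(\A_{\rm fin})$ be the adelic paramodular group. Strong approximation gives
\[
 L^2_{\rm disc}(X_q)=\bigoplus_\pi\pi^{K_\infty K(q)},
\]
where $\pi$ runs through the discrete spectrum of $\mathrm{PGSp}_4$ over $\Q$. We write $\pi\mid X_q$ if the summand is non-zero. Its elements then share a spectral parameter $\mu_\pi$, the infinitesimal character of $\pi_\infty$, and we put $\sigma_\pi=\sigma(\mu_\pi)$.

A local representation is \emph{paramodular} if it has a non-zero $K(p^n)$-fixed vector for some $n$, and the least such $n$ is its \emph{level}. The local levels define the \emph{conductor} of $\pi$, which divides $q$. By \cite[Table A.12]{RS} we have $\dim\pi_p^{K(p^n)}\le(n+1)^2$, so that
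\begin{equation}\label{eq:dim}
 \dim\pi^{K_\infty K(q)}\ll q^\epsilon .
\end{equation}

Let $W_\mu(t,y)$ be the value at $m(t,b_{iy})$ of the spherical Whittaker function in Ishii's normalization, which is the one used in \cite{CI} and \cite{Ma1}. If $\pi$ is cuspidal and generic and $\varpi\in\pi^{K_\infty K(q)}$, uniqueness of Whittaker models defines a number $A_\varpi$ by
\begin{equation}\label{eq:whitt}
 q\int_{\Gamma_U\backslash U}\varpi\big(u\,m(t,b_{iy})\big)\boldsymbol\psi(u)\,du=A_\varpi W_{\mu_\pi}(t,y).
\end{equation}
The left side is the adelic Whittaker period of \cite[Section 2]{CI}, where the character is $\overline{\boldsymbol\psi}$.

The first input expresses the growth of $W_\mu$ near the origin. It does not involve $q$.

\begin{lemma}[{Man \cite[Section 5]{Ma1}}]\label{lm:arch}
There are $C$ and $J$, depending only on $M$, with the following property. For each $Z\ge1$ there are test functions $h_1,\dots,h_J$ at scale $Z$ such that
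\[
 \sum_{j=1}^J\Big|\int W_\mu h_j\,d^*(t,y)\Big|^2\gg Z^{3+2\sigma(\mu)}\qquad\text{whenever }\|\mu\|\le M.
\]
\end{lemma}

In \cite{Ma1} this is stated in the coordinates $y_1=(t/y)^{1/2}\asymp1$ and $y_2=y\asymp1/Z$. The second input determines $|A_\varpi|$. We write $L$ for the product of all finite Euler factors and $L_\infty$ for the archimedean factor.

\begin{theorem}[{Chen--Ichino \cite[Theorem 2.1]{CI}}]\label{th:CI}
Let $\pi$ be a globally generic cuspidal representation of $\mathrm{PGSp}_4(\A)$ with square-free conductor $q$ and cuspidal transfer to $\GL_4$. Suppose that $\pi_\infty|_G$ is a spherical principal series. Then, for $\varpi\in\pi^{K_\infty K(q)}$,
\[
 \frac{\|\varpi\|_2^2}{\V(q)}=c_0\,|A_\varpi|^2\,L_\infty(1,\pi,\Ad)\,L(1,\pi,\Ad)\prod_{p\mid q}\frac p{p^2+1},
\]
where $c_0>0$ is an absolute constant.
\end{theorem}

Here the left side is half the Petersson norm for the Tamagawa measure.

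\subsection{The parametrization of the discrete spectrum}

By \cite[Theorem 1.5.2]{Ar}, the discrete spectrum of $\mathrm{PGSp}_4\cong\mathrm{SO}_5$ has multiplicity one and is partitioned into packets. In the terminology of \cite{Sc1} there are six types.
\begin{itemize}
\item A packet of type \textbf{(G)} is attached to a cuspidal representation $\Pi$ of $\GL_4(\A)$ of symplectic type.
\item A packet of type \textbf{(Y)} is attached to $\Pi=\rho_1\boxplus\rho_2$, with distinct cuspidal representations $\rho_1,\rho_2$ of $\mathrm{PGL}_2(\A)$.
\item A packet of type \textbf{(P)} is attached to a cuspidal representation $\rho$ of $\mathrm{PGL}_2(\A)$ and a Hecke character $\chi$ with $\chi^2=1$.
\item Types \textbf{(B)} and \textbf{(Q)} are the packets associated to the Borel and Klingen parabolics, and type \textbf{(F)} consists of the one-dimensional representations.
\end{itemize}
We need the following facts.
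\begin{enumerate}
\item[(a)] In types \textbf{(G)} and \textbf{(Y)}, the local packets are the $L$-packets of the components of $\Pi$. Each has a unique generic member, and at a prime no other member is paramodular \cite[Section 1, Theorem 1.1]{Sc1}. The tensor product of the generic members is cuspidal and globally generic \cite[Proposition 8.3.2]{Ar}.
\item[(b)] In types \textbf{(B)} and \textbf{(Q)}, no member is paramodular at all primes \cite[Proposition 5.1]{Sc2}.
\item[(c)] If $\pi$ has type \textbf{(P)} and is paramodular at all primes, then $\chi=1$ and each $\pi_p$ is the Langlands quotient of $|\cdot|^{1/2}\rho_p\rtimes|\cdot|^{-1/2}$. The archimedean packet has at most two members. Their infinitesimal character is $(\lambda,\frac12)$, where $(\lambda,-\lambda)$ is that of $\rho_\infty$. See \cite[Table 2 and Proposition 5.2]{Sc2}.
\item[(d)] The level of the Langlands quotient in (c) is the conductor exponent of $\rho_p$. If a generic representation has level at most $1$, that level is the conductor exponent of its $L$-parameter \cite[Tables A.9 and A.12]{RS}.
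\end{enumerate}

\begin{lemma}\label{lm:generic}
Let $\pi\mid X_q$ have type \textbf{(G)} or \textbf{(Y)}. Then $\pi$ is the globally generic member of its packet, and $\pi_\infty|_G$ is a spherical principal series. Moreover $\sigma_\pi\le\frac9{22}$ in type \textbf{(G)} and $\sigma_\pi\le\frac7{64}$ in type \textbf{(Y)}.
\end{lemma}

\begin{proof}
Every $\pi_p$ is generic by (a). Since $\pi_\infty$ has a $K_\infty$-fixed vector, its $L$-parameter is, up to a twist by the sign character, the sum of the four characters $|\cdot|^{\pm\mu_1},|\cdot|^{\pm\mu_2}$. The centralizer of this parameter in $\Sp_4(\C)$ is connected. So the archimedean packet is a singleton, and $\pi_\infty$ is generic. Now (a) gives the first claim. A generic spherical representation is a full principal series by \cite[Theorem 6.2]{Vo}. The inequalities are the bounds towards the Ramanujan conjecture on $\GL_4$ and $\GL_2$ \cite[Theorem 1]{BB}, applied to $\Pi$ and to $\rho_1,\rho_2$.
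\end{proof}

\section{The density theorem}\label{sec:dens}

Let $N_q^{(\ast)}(\sigma;M)$ be the contribution of type $(\ast)$ to $N_q(\sigma;M)$.

\subsection{The contribution of general type}

\begin{lemma}\label{lm:coeff}
Let $q$ be square-free, and let $\pi\mid X_q$ have type \textbf{(G)}, conductor $q$ and $\|\mu_\pi\|\le M$. A unit vector $\varpi\in\pi^{K_\infty K(q)}$ satisfies $|A_\varpi|^2\gg q^{-1-\epsilon}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:generic} we may apply Theorem~\ref{th:CI}, which gives
\[
 |A_\varpi|^{-2}\asymp q\,L_\infty(1,\pi,\Ad)\,L(1,\pi,\Ad).
\]
The gamma factors are $\Gamma(s/2+\beta_i)$ with $\beta_i\ll1$ and $|\Re\beta_i|\le\frac9{22}$, so $L_\infty(1,\pi,\Ad)\ll1$.

Li's theorem \cite[Theorem 2]{Li} gives $L(1)\ll\mathfrak C^\epsilon$ for an $L$-function of fixed degree and analytic conductor $\mathfrak C$, provided that it converges absolutely for $\Re s>1$, is entire of finite order, and has a functional equation of the usual shape with $\Re\beta_i>-\frac12$. These properties are known for $L(s,\pi,\Ad)=L(s,\Pi,\mathrm{Sym}^2)$.\footnote{See \cite{Sh,He} for the functional equation, \cite{Gr} for holomorphy (there is no pole because $\Pi$ is symplectic), and \cite{GS} for the growth. Absolute convergence follows from $L(s,\Pi,\mathrm{Sym}^2)=L(s,\Pi\times\Pi)/L(s,\Pi,\wedge^2)$, Rankin--Selberg theory and the automorphy of $\wedge^2\Pi$ \cite{Ki}.} By (d) the conductor of $\Pi$ is $q$, so $\mathfrak C\ll q^{O(1)}$ and $L(1,\pi,\Ad)\ll q^\epsilon$.
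\end{proof}

\begin{theorem}\label{th:G}
Let $q$ be square-free and $\theta\in\{1,\frac43\}$. Then $N_q^{\mathbf{(G)}}(\sigma;M)\ll q^{2-2\theta\sigma+\epsilon}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:generic} we may assume that $\sigma\le\frac9{22}$. First consider the representations in Lemma~\ref{lm:coeff}, which have conductor exactly $q$. Choose a unit vector $\varpi\in\pi^{K_\infty K(q)}$ in each. These vectors are orthonormal. Put $Z=q^\theta$ and take $h_1,\dots,h_J$ from Lemma~\ref{lm:arch}. Unfolding and \eqref{eq:whitt} give
\[
 \int_{\Gamma\backslash G}\varpi P_{h_j}\,dg=\frac{A_\varpi}q\int W_{\mu_\pi}h_j\,d^*(t,y).
\]
By Lemma~\ref{lm:arch} and Bessel's inequality,
\[
 \frac{Z^3}{q^2}\sum_\varpi|A_\varpi|^2Z^{2\sigma_\pi}\ll\sum_{j=1}^J\|P_{h_j}\|_2^2\ll Z^3q^{-1+\epsilon}.
\]
The last step is Lemma~\ref{lm:box} if $\theta=1$ and Lemma~\ref{lm:weil} if $\theta=\frac43$. Lemma~\ref{lm:coeff} now yields $\sum_\pi Z^{2\sigma_\pi}\ll q^{2+\epsilon}$. Hence $O(q^{2-2\theta\sigma+\epsilon})$ of these representations have $\sigma_\pi\ge\sigma$.

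Apply this with each divisor of $q$ in place of $q$. Since $2-2\theta\sigma>0$, summing over the divisors and using \eqref{eq:dim} completes the proof.
\end{proof}

\subsection{The lifts and the residual contribution}

The other types are so sparse that it is enough to count all their members. We use the standard fact that $\mathrm{PGL}_2(\A)$ has $O(n^{1+\epsilon})$ cuspidal representations of conductor $n$ with infinitesimal character bounded in terms of $M$. This follows from the Weyl law for $\Gamma_0(n)$ \cite[Chapter 11]{Iw} and the dimension formula for holomorphic forms.

\begin{theorem}\label{th:rest}
For every $q$, types \textbf{(B)} and \textbf{(Q)} do not occur in $L^2_{\rm disc}(X_q)$, and type \textbf{(F)} gives only the constants. Every $\pi\mid X_q$ of type \textbf{(P)} has $\sigma_\pi=\frac12$, and $N_q^{\mathbf{(P)}}(0;M)\ll q^{1+\epsilon}$. If $q$ is square-free, then also $N_q^{\mathbf{(Y)}}(0;M)\ll q^{1+\epsilon}$.
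\end{theorem}

\begin{proof}
Types \textbf{(B)} and \textbf{(Q)} are excluded by (b). A one-dimensional $\pi\mid X_q$ comes from a Hecke character of order at most two that is unramified at all primes, so it is trivial.

Let $\pi\mid X_q$ have type \textbf{(P)}. By (c) and (d), the conductor of $\rho$ divides $q$, its infinitesimal character is bounded in terms of $\mu_\pi=(\lambda,\frac12)$, and each $\rho$ gives at most two such $\pi$. The count follows from \eqref{eq:dim}. As $\rho_\infty$ is unitary and generic, either $|\Re\lambda|\le\frac12$, or $\rho_\infty$ is a discrete series with $\lambda$ real and $|\lambda|\ge\frac32$. The Laplace eigenvalue on $X_q$ is a positive multiple of $\frac52-\mu_1^2-\mu_2^2=\frac94-\lambda^2$. It is positive for non-constant forms, which rules out the second case. Thus $\sigma_\pi=\frac12$.

A representation $\pi\mid X_q$ of type \textbf{(Y)} is determined by $(\rho_1,\rho_2)$, by Lemma~\ref{lm:generic}. The infinitesimal characters of $\rho_1,\rho_2$ are bounded in terms of $\mu_\pi$, and their conductors satisfy $n_1n_2\mid q$ by (d). There are $\ll\sum_{n_1n_2\mid q}(n_1n_2)^{1+\epsilon}$ such pairs, and we conclude with \eqref{eq:dim}.
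\end{proof}

\subsection{The endgame}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $\sigma>\frac12$ at most the constant function is counted, by Lemma~\ref{lm:generic} and Theorem~\ref{th:rest}. For $\sigma\le\frac12$, Theorem~\ref{th:G} with $\theta=1$ and Theorem~\ref{th:rest} give
\[
 N_q(\sigma;M)\ll q^{2-2\sigma+\epsilon}+q^{1+\epsilon}\ll\V(q)^{1-\sigma+\epsilon}.\qedhere
\]
\end{proof}

Taking $\theta=\frac43$ instead, we obtain the version by types.

\begin{theorem}\label{th:detail}
Types \textbf{(B)} and \textbf{(Q)} contribute nothing, whatever the level. For the other types, $N_q^{(\ast)}(\sigma;M)$ vanishes when $\sigma>\sigma(\ast)$ and is bounded as follows when $0\le\sigma\le\sigma(\ast)$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Level $q$ & $\sigma(\ast)$ & $N_q^{(\ast)}(\sigma;M)\ll_{M,\epsilon}$\\ \hline
\textbf{(G)} & square-free & $9/22$ & $\V(q)^{1-\frac43\sigma+\epsilon}$\\ \hline
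\textbf{(Y)} & square-free & $7/64$ & $\V(q)^{\frac12+\epsilon}$\\ \hline
\textbf{(P)} & arbitrary & $1/2$ & $\V(q)^{\frac12+\epsilon}$\\ \hline
\textbf{(F)} & arbitrary & $3/2$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lm:generic} with Theorems~\ref{th:G} and~\ref{th:rest}, and recall that $\V(q)\asymp q^2$.
\end{proof}

\end{document}
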